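\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\allowdisplaybreaks
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\BB}{\mathbf{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Local $T1$ without good cubes]
{Non-Homogeneous Local $T1$ Theorem:\\ A Proof Without Good Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

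\begin{document}

\begin{abstract}
We give a short proof of the local $T1$ theorem for upper doubling measures.
It has no good and bad cubes, no corona decomposition, and no surgery.
Probability enters only through the chance that a random grid cuts a given
set. Testing in $L^1$ is enough, and yields the $L^p$ bound for every
$1<p<\infty$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
The $T1$ theorem of David and Journ\'e \cite{DJ} was extended to non-doubling
measures by Nazarov, Treil and Volberg \cite{NTV97,NTV03}, and by a different
method by Tolsa \cite{T-LP}. Upper doubling measures \cite{H} were treated by
Hyt\"onen and Martikainen \cite{HM}. Our subject is the local $L^p$ formulation
of Lacey and V\"ah\"akangas \cite{LV}, in which $T\one_Q$ and $T^*\one_Q$ are
controlled only on the cube $Q$ itself. Their proof combines good and bad
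cubes, a corona decomposition, $L^p$ martingale inequalities, and a surgery
that requires a third random grid.

The shortest earlier proofs known to us are those of Volberg \cite{V} and of
Grau de la Herr\'an and Hyt\"onen \cite{GH}. They are written for $p=2$ and
power bounded measures, and they rest on goodness of cubes and its independence
from position. Both assume that
$\lVert T\one_Q\rVert_2\lesssim\mu(Q)^{1/2}$ with the norm taken over the
\emph{whole space}. This stronger hypothesis disposes of adjacent cubes, the
very place where \cite{LV} needs surgery. Recent work has aimed at weaker
hypotheses: see \cite{Li} for Dini kernels and Lebesgue measure, and \cite{MMP}
for local $Tb$ theorems.

We work with the local hypothesis and never discard a cube. Given a cube $Q$,
we subtract from $f$ its average over the \emph{smallest cube of an independent
random grid that contains $3Q$}. With this choice, the Carleson condition for
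the paraproduct holds in every grid. What is left of $f$ obeys a pointwise
bound whose random constant has finite moments of small order. One application
of the Cauchy--Schwarz inequality in the probability space then handles
adjacent and distant cubes together.

\subsection{A local $T1$ theorem}
The setting is that of \cite{LV}. We use the supremum norm $\lvert\cdot\rvert$
on $\R^n$. Let $\mu\neq0$ be a Borel measure with compact support, and let
$\lambda:\R^n\times(0,\infty)\to(0,\infty)$ be non-decreasing in its second
variable, with
\[
 \mu(B(x,r))\le\lambda(x,r)\le C_\lambda\,\lambda(x,r/2)\,,
 \qquad x\in\R^n,\ r>0\,.
\]
In particular $\mu$ is finite. Atoms are allowed.

A \emph{Calder\'on--Zygmund operator} is a bounded linear operator $T$ on
$L^2(\mu)$ such that $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ for almost every
$x\notin\supp f$. Here, for a fixed $\eta\in(0,1)$, both $K(x,y)$ and its
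transpose $K(y,x)$ are required to satisfy
\begin{align}
 \lvert K(x,y)\rvert&\le\frac1{\lambda(x,\lvert x-y\rvert)}\,,
 && x\ne y\,,\label{e.size}\\
 \lvert K(x,y)-K(x',y)\rvert&\le
 \frac{\lvert x-x'\rvert^\eta}{\lvert x-y\rvert^\eta\,\lambda(x,\lvert x-y\rvert)}\,,
 &&\lvert x-y\rvert\ge2\lvert x-x'\rvert\,.\label{e.smooth}
\end{align}

\begin{itemize}
\item \emph{Local testing constants.} For $1\le q<\infty$, let $\TT_q$ be the
least constant such that
\[
 \int_Q\lvert T\one_Q\rvert^q\,d\mu\le\TT_q^q\,\mu(Q)\,,\qquad
 \int_Q\lvert T^*\one_Q\rvert^q\,d\mu\le\TT_q^q\,\mu(Q)
\]
for all cubes $Q$ with sides parallel to the axes and $\mu(\partial Q)=0$.
\end{itemize}

\begin{theorem}\label{t.main}
For every Calder\'on--Zygmund operator $T$ and every $1<p<\infty$,
\[
 \lVert T\rVert_{L^p(\mu)\to L^p(\mu)}\lesssim1+\TT_1\,,
\]
with a constant that depends only on $n,p,\eta,C_\lambda$.
\end{theorem}

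\begin{remark}
The main theorem of \cite{LV} asserts that
$\lVert T\rVert_{L^{p_1}\to L^{p_1}}\lesssim1+\TT_{\textup{loc}}$ if, for all
cubes $Q$,
\[
 \int_Q\lvert T\one_Q\rvert^{p_1}d\mu\le\TT_{\textup{loc}}^{p_1}\,\mu(Q)\,,\qquad
 \int_Q\lvert T^*\one_Q\rvert^{p_2}d\mu\le\TT_{\textup{loc}}^{p_2}\,\mu(Q)\,,
\]
where $1<p_1,p_2<\infty$, $1/p_1+1/p_2\le1$, and $T$ is a priori bounded on
$L^{p_1}$. H\"older's inequality gives $\TT_1\le\TT_{\textup{loc}}$, so this is
contained in Theorem~\ref{t.main}. The relation between the exponents and the a
priori $L^{p_1}$ bound are not needed. As pointed out in \cite{LV}, sufficiency
of $L^1$ testing can also be extracted from known $Tb$ theorems; we claim only
the proof.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{s.decomp} reduces the theorem to an $L^2$ estimate and a change of
exponent, and splits the $L^2$ bilinear form into three terms. These are
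estimated in Sections~\ref{s.para} and~\ref{s.rest}. The change of exponent is
proved in Section~\ref{s.weak}. We quote only Doob's $L^2$ maximal inequality,
Vitali's covering lemma, and the Marcinkiewicz interpolation theorem.

Several ideas are borrowed. Independent random grids, their use to control the
kernel near the boundaries of cubes, and Carleson estimates for $T1$ over cubes
that avoid a boundary are due to Nazarov, Treil and Volberg
\cite{NTV97,NTV03,NTVV}. Telescoping the form along equal scales goes back to
\cite{BCR,F}; see also \cite{AY}. The argument closest to ours is \cite{GH},
where differences of averages are likewise compared through a common ancestor.
Inequality \eqref{e.pointwise} has the shape of Haj{\l}asz's inequality
\cite{Ha}. The weak type estimate of Section~\ref{s.weak} is known
\cite{NTV98,T-weak,BD,HLYY}; the proof included here is a lighter version of
Tolsa's \cite{T-weak}. In contrast to \cite{LV}, we do use a paraproduct and
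the dyadic Carleson embedding, and we prove what we need about them.

\section{Preliminaries}

\subsection{Notation}
Implied constants depend only on $n,\eta,C_\lambda$, and on $p$ where it
appears. We write $\lVert\cdot\rVert_p$ for the norm of $L^p=L^p(\mu)$, and
$\langle f,g\rangle=\int fg\,d\mu$; the operator $T^*$ is the transpose for
this pairing. Balls are open and cubes are half-open. A cube $Q$ has centre
$x_Q$ and side length $\ell Q$, and $aQ$ is its concentric dilate. The
$\mu$-average of $f$ over $Q$ is $\langle f\rangle_Q$, taken to be $0$ if
$\mu(Q)=0$.

\subsection{Random grids}
Let $\omega_j$, $j\in\Z$, be independent and uniformly distributed in
$\{0,1\}^n$. Put
\[
 \D_k=\Bigl\{2^k\bigl(m+[0,1)^n\bigr)+\sum_{j<k}2^j\omega_j:\ m\in\Z^n\Bigr\}\,,
 \qquad \D=\bigcup_{k\in\Z}\D_k\,.
\]
These partitions are nested, and the shift $\sum_{j<k}2^j\omega_j$ is uniformly
distributed in $[0,2^k]^n$. Arguing in each coordinate, we see that a set $S$
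of diameter $\delta$ satisfies
\begin{equation}\label{e.cut}
 \PP\bigl(S\text{ is not contained in one cube of }\D_k\bigr)\le n\,\delta\,2^{-k}\,.
\end{equation}
Hence, almost surely, every bounded set lies in a cube of $\D$. By Fubini's
theorem, almost surely $\mu(\partial P)=0$ for all $P\in\D$. We consider only
grids with these two properties.

For a set $S$ of diameter $\delta\in(0,\infty)$, let $\pi S$ be the smallest
cube of $\D$ containing $S$. Since $\eta<1$, inequality \eqref{e.cut} gives
\begin{equation}\label{e.moment}
 \EE\bigl[\ell(\pi S)^\eta\bigr]
 \le(2\delta)^\eta+\sum_{k:\,2^k\ge\delta}2^{(k+1)\eta}\,n\,\delta\,2^{-k}
 \lesssim\delta^\eta\,.
\end{equation}

\subsection{Martingale inequalities}
Let $E_kf=\sum_{P\in\D_k}\langle f\rangle_P\one_P$ and
$\Delta_kf=E_{k-1}f-E_kf$. For $P\in\D_k$ put $\Delta_Pf=\one_P\Delta_kf$.
The operators $\Delta_P$ are mutually orthogonal projections on $L^2$, and
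$\int\Delta_Pf\,d\mu=0$. In particular,
$\sum_k\lVert\Delta_kf\rVert_2^2\le\lVert f\rVert_2^2$. Also $E_kf\to f$ in
$L^2$ as $k\to-\infty$, and Doob's inequality states that
$\lVert\sup_k\lvert E_kf\rvert\rVert_2\le2\lVert f\rVert_2$.

The Carleson embedding is the following consequence. If $a_R\ge0$ and
$\sum_{R'\subset R}a_{R'}\le C\mu(R)$ for all $R\in\D$, then
\begin{equation}\label{e.embed}
 \sum_{R\in\D}a_R\lvert\langle f\rangle_R\rvert^2\le4C\lVert f\rVert_2^2\,.
\end{equation}
Indeed, we may assume that finitely many $a_R$ are non-zero. Among these cubes,
the maximal ones with $\lvert\langle f\rangle_R\rvert>s$ are disjoint, so
$\sum_{\lvert\langle f\rangle_R\rvert>s}a_R\le C\mu\{\sup_k\lvert E_kf\rvert>s\}$.
Now integrate against $2s\,ds$.

\subsection{Off-diagonal estimates}
It is convenient to replace $\lambda$ by the symmetric function
\[
 V(x,y)=\mu\bigl(B(x,2\lvert x-y\rvert)\cup B(y,2\lvert x-y\rvert)\bigr)
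 \le C_\lambda^2\,\lambda(x,\lvert x-y\rvert)\,.
\]
Up to a constant, \eqref{e.size} and \eqref{e.smooth} hold with $V(x,y)$ in
place of $\lambda(x,\lvert x-y\rvert)$. For $a,r>0$ define
\[
 w_{a,r}(x,y)=\frac1{V(x,y)}
 \min\Bigl\{\frac{\lvert x-y\rvert}r,\frac r{\lvert x-y\rvert}\Bigr\}^a\,,
 \qquad w_{a,r}(x,x)=0\,.
\]
On the annulus $s\le\lvert x-y\rvert<2s$ we have $V(x,y)\ge\mu(B(x,2s))$, so
the $d\mu(y)$-integral of $1/V(x,y)$ over it is at most $1$. Summing over
$s=2^jr$ gives $\int w_{a,r}(x,y)\,d\mu(y)\lesssim_a1$. By symmetry and the
Cauchy--Schwarz inequality, for non-negative $\phi,\psi$,
\begin{equation}\label{e.schur}
 \iint w_{a,r}(x,y)\bigl(\phi(x)+\phi(y)\bigr)\psi(x)\,d\mu(y)\,d\mu(x)
 \lesssim_a\lVert\phi\rVert_2\lVert\psi\rVert_2\,.
\end{equation}
Taking $a=\eta$ and using \eqref{e.smooth}, we also get
\begin{equation}\label{e.horm}
 \int_{\lvert x-y\rvert\ge r}\lvert K(x,y)-K(x',y)\rvert\,d\mu(y)
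 \lesssim\Bigl(\frac{\lvert x-x'\rvert}r\Bigr)^\eta\,,
 \qquad r\ge2\lvert x-x'\rvert\,,
\end{equation}
and likewise for the transposed kernel. Finally, \eqref{e.schur} justifies
Fubini's theorem in $\langle Tf,g\rangle$ when $f$ and $g$ have disjoint compact
supports. Thus $T^*$ is a Calder\'on--Zygmund operator with kernel $K(y,x)$.

\section{Reductions and a basic decomposition}\label{s.decomp}

Write $\NN=\lVert T\rVert_{L^2\to L^2}$, which is finite by definition. The
theorem follows from two propositions.

\begin{proposition}\label{p.two}
We have $\NN\lesssim1+\TT_2$.
\end{proposition}

\begin{proposition}\label{p.all}
For $1<p<\infty$, both $T$ and $T^*$ have norm $\lesssim1+\NN$ on $L^p$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Proposition~\ref{p.all} gives $\TT_4\lesssim1+\NN$, and H\"older's inequality
gives $\TT_2\le\TT_1^{1/3}\TT_4^{2/3}$. By Proposition~\ref{p.two},
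\[
 1+\NN\lesssim1+\TT_2\lesssim(1+\TT_1)^{1/3}(1+\NN)^{2/3}\,.
\]
Hence $1+\NN\lesssim1+\TT_1$. Now apply Proposition~\ref{p.all} again.
\end{proof}

\subsection{A telescoping identity}
We turn to Proposition~\ref{p.two}. Fix $f,g\in L^2$ of norm one. Let $\D'$ be
an independent copy of $\D$, with associated operators $E_k'$, $\Delta_k'$,
$\Delta_Q'$. As $k\to-\infty$, the quantity $\langle TE_kf,E_k'g\rangle$ tends
to $\langle Tf,g\rangle$. For large $k$, one cube $P\in\D_k$ and one cube
$P'\in\D_k'$ contain $\supp\mu$, and then this quantity equals
$\langle f\rangle_P\langle g\rangle_{P'}\langle T\one_P,\one_P\rangle$, which
is at most $\TT_2$ in absolute value. Moreover,
\[
 \langle TE_{k-1}f,E_{k-1}'g\rangle-\langle TE_kf,E_k'g\rangle
 =\langle TE_kf,\Delta_k'g\rangle+\langle T^*E_{k-1}'g,\Delta_kf\rangle\,.
\]
Summing in $k$, we find that almost surely
\[
 \lvert\langle Tf,g\rangle\rvert\le\TT_2
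 +\sum_k\lvert\langle TE_kf,\Delta_k'g\rangle\rvert
 +\sum_k\lvert\langle T^*E_k'g,\Delta_{k+1}f\rangle\rvert\,.
\]
Take the expectation over both grids. The hypotheses are symmetric in $T$ and
$T^*$, so it suffices to prove the following: for every \emph{fixed} grid $\D'$
and $i\in\{0,1\}$,
\begin{equation}\label{e.goal}
 \EE\sum_k\lvert\langle TE_kf,\Delta_{k+i}'g\rangle\rvert\lesssim1+\TT_2\,.
\end{equation}
From now on $\D'$ and $i$ are fixed, and only $\D$ is random.

\subsection{Decomposition of the bilinear form}
The letter $Q$ will denote a cube of $\D'$, and $k$ is tied to it by
$Q\in\D_{k+i}'$. Thus $2^k\le\ell Q\le2^{k+1}$. Set
\[
 g_Q=\Delta_Q'g\,,\qquad c_Q=\langle f\rangle_{\pi(3Q)}\,,\qquad
 v_Q=E_kf-c_Q\,,\qquad b_k=\sum_{P\in\D_k}\one_PT\one_P\,.
\]
The functions $g_Q$ are not random, and $\sum_Q\lVert g_Q\rVert_2^2\le1$. Let
$\chi_k(x,y)$ be $1$ if $x$ and $y$ lie in different cubes of $\D_k$, and $0$
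otherwise.

Almost every $x$ is an interior point of some $P\in\D_k$, and $v_Q$ is constant
on $P$. Splitting $v_Q=v_Q\one_P+v_Q\one_{P^c}$ gives
\[
 Tv_Q(x)=v_Q(x)b_k(x)+\int\chi_k(x,y)K(x,y)v_Q(y)\,d\mu(y)\,.
\]
When pairing with $g_Q$, which has mean zero, we may subtract the constant
$\int_{(3Q)^c}K(x_Q,y)v_Q(y)\,d\mu(y)$. Both integrals converge absolutely, by
\eqref{e.size}. Therefore
\begin{equation}\label{e.split}
\begin{split}
 \langle TE_kf,g_Q\rangle={}&c_Q\langle T\one,g_Q\rangle+\langle v_Qb_k,g_Q\rangle\\
 &+\int g_Q(x)\int K_Q(x,y)v_Q(y)\,d\mu(y)\,d\mu(x)\,,
\end{split}
\end{equation}
where $K_Q(x,y)=\chi_k(x,y)K(x,y)-\one_{(3Q)^c}(y)K(x_Q,y)$.

We call the three terms on the right the `paraproduct', `diagonal' and
`off-diagonal' terms. Let $\BB_{\textup{para}}$, $\BB_{\textup{diag}}$ and
$\BB_{\textup{off}}$ be the sums of their absolute values over all $Q\in\D'$.
The left side of \eqref{e.goal} is at most
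$\EE(\BB_{\textup{para}}+\BB_{\textup{diag}}+\BB_{\textup{off}})$, so
Propositions~\ref{p.para} and~\ref{p.rest} below complete the proof of
Proposition~\ref{p.two}.

\section{The Paraproduct Term}\label{s.para}

No averaging is needed for this term.

\begin{proposition}\label{p.para}
We have $\BB_{\textup{para}}\lesssim1+\TT_2$.
\end{proposition}

\begin{proof}
For $R\in\D$ let $a_R=\sum_{Q:\,\pi(3Q)=R}\lVert\Delta_Q'T\one\rVert_2^2$. By
the Cauchy--Schwarz inequality,
$\BB_{\textup{para}}^2\le\sum_Ra_R\lvert\langle f\rangle_R\rvert^2$. Since
$\pi(3Q)\subset R$ exactly when $3Q\subset R$, the embedding \eqref{e.embed}
reduces matters to
\begin{equation}\label{e.carleson}
 \sum_{Q:\,3Q\subset R}\lVert\Delta_Q'T\one\rVert_2^2\lesssim(1+\TT_2)^2\mu(R)\,,
 \qquad R\in\D\,.
\end{equation}
Write $\one=\one_R+\one_{R^c}$. By orthogonality, the first part contributes at
most $\lVert\one_RT\one_R\rVert_2^2\le\TT_2^2\,\mu(R)$. For the second part,
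put $\delta(x)=\dist(x,R^c)$. If $x\in Q$ and $3Q\subset R$, then
$\delta(x)\ge\ell Q\ge2\lvert x-x_Q\rvert$, and \eqref{e.horm} gives
\[
 \Bigl\lvert T\one_{R^c}(x)-\int_{R^c}K(x_Q,y)\,d\mu(y)\Bigr\rvert
 \lesssim\Bigl(\frac{\ell Q}{\delta(x)}\Bigr)^\eta\,.
\]
As $\Delta_Q'$ annihilates constants,
\[
 \sum_{Q:\,3Q\subset R}\lVert\Delta_Q'T\one_{R^c}\rVert_2^2
 \lesssim\int_R\ \sum_{Q\ni x:\ \ell Q\le\delta(x)}
 \Bigl(\frac{\ell Q}{\delta(x)}\Bigr)^{2\eta}d\mu(x)\lesssim\mu(R)\,,
\]
the inner sum being geometric. This proves \eqref{e.carleson}.
\end{proof}

\section{The Diagonal and Off-Diagonal Terms}\label{s.rest}

\begin{proposition}\label{p.rest}
We have $\EE\,\BB_{\textup{diag}}\lesssim\TT_2$ and
$\EE\,\BB_{\textup{off}}\lesssim1$.
\end{proposition}

\subsection{A pointwise inequality}
Put $\epsilon=\eta/4$, and define
\[
 F_k=\sum_{j\ge1}2^{-\epsilon j}\lvert\Delta_{k+j}f\rvert\,,\qquad
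 \rho_Q(y)=2^{-k}\,\ell\bigl(\pi(3Q\cup\{y\})\bigr)\,.
\]
The function $F_k$ is constant on each cube of $\D_k$. By Minkowski's
inequality, in every grid,
\begin{equation}\label{e.F}
 \Bigl(\sum_k\lVert F_k\rVert_2^2\Bigr)^{1/2}
 \le\sum_{j\ge1}2^{-\epsilon j}\lVert f\rVert_2\lesssim1\,.
\end{equation}
The next lemma takes the place of goodness.

\begin{lemma}\label{l.key}
Let $x\in Q$, $y\in\R^n$, and $t=2^{-k}\lvert x-y\rvert$. Then
\begin{align}
 \lvert v_Q(y)\rvert&\le\rho_Q(y)^\epsilon\bigl(F_k(x)+F_k(y)\bigr)\,,
 \label{e.pointwise}\\
 \EE\bigl[\rho_Q(y)^{4\epsilon}\bigr]&\lesssim(1+t)^\eta\,.\label{e.rho}
\end{align}
\end{lemma}

\begin{proof}
Let $2^l$ and $2^m$ be the side lengths of $\pi(3Q)$ and $\pi(3Q\cup\{y\})$, so
that $k<l\le m$. We have $c_Q=E_lf(x)$ and $E_mf(x)=E_mf(y)$. Hence
\[
 v_Q(y)=(E_kf-E_mf)(y)-(E_lf-E_mf)(x)
 =\sum_{k<j\le m}\Delta_jf(y)-\sum_{l<j\le m}\Delta_jf(x)\,.
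\]
For $k<j\le m$ we have $1\le2^{\epsilon(m-k)}2^{-\epsilon(j-k)}$, and
$2^{m-k}=\rho_Q(y)$. This gives \eqref{e.pointwise}. The diameter of
$3Q\cup\{y\}$ is at most $(6+t)2^k$, so \eqref{e.rho} follows from
\eqref{e.moment}.
\end{proof}

\subsection{The diagonal term}
For $x\in Q$, the number $\rho_Q(x)$ does not depend on $x$; call it $\rho_Q$.
Lemma~\ref{l.key} with $y=x$ shows that
$\lvert v_Q\rvert\le2\rho_Q^\epsilon F_k$ on $Q$, and that
$\EE\rho_Q^{2\epsilon}\lesssim1$. Since $F_k$ is constant on the cubes of
$\D_k$, the testing condition gives
$\lVert F_kb_k\rVert_2\le\TT_2\lVert F_k\rVert_2$. Consequently
\begin{align*}
 \BB_{\textup{diag}}
 &\le2\sum_k\sum_{Q\in\D_{k+i}'}\lVert\one_QF_kb_k\rVert_2\,
 \rho_Q^\epsilon\lVert g_Q\rVert_2\\
 &\le2\TT_2\Bigl(\sum_k\lVert F_k\rVert_2^2\Bigr)^{1/2}
 \Bigl(\sum_Q\rho_Q^{2\epsilon}\lVert g_Q\rVert_2^2\Bigr)^{1/2}\,.
\end{align*}
The first sum is bounded, by \eqref{e.F}, and the second has bounded
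expectation. Thus $\EE\,\BB_{\textup{diag}}\lesssim\TT_2$.

\subsection{The off-diagonal term}
Fix $x\in Q$ and $y\ne x$, and let $t=2^{-k}\lvert x-y\rvert$. We claim that
\begin{equation}\label{e.KQ}
 \lvert K_Q(x,y)\rvert\lesssim\frac{\chi_k(x,y)}{(1+t)^\eta\,V(x,y)}\,.
\end{equation}
If $y\in3Q$, then $t\le4$, and this is the size estimate \eqref{e.size}. If
$y\notin3Q$, then $\lvert x-y\rvert\ge\ell Q\ge2^k$. In this case
$\chi_k(x,y)=1$ and $K_Q(x,y)=K(x,y)-K(x_Q,y)$, so \eqref{e.smooth} applies.

By \eqref{e.cut} we have $\EE\chi_k(x,y)\lesssim\min\{1,t\}$. Put
$\Phi_k=(\EE F_k^2)^{1/2}$. We use \eqref{e.KQ} and \eqref{e.pointwise}, then
H\"older's inequality in the probability space with exponents $4,4,2$, and then
\eqref{e.rho}:
\begin{align*}
 \EE\lvert K_Q(x,y)v_Q(y)\rvert
 &\lesssim\frac{(\EE\chi_k(x,y))^{1/4}\,(\EE\rho_Q(y)^{4\epsilon})^{1/4}}
 {(1+t)^\eta\,V(x,y)}\bigl(\Phi_k(x)+\Phi_k(y)\bigr)\\
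 &\lesssim\frac{\min\{1,t\}^{1/4}}{(1+t)^{3\eta/4}\,V(x,y)}
 \bigl(\Phi_k(x)+\Phi_k(y)\bigr)\\
 &\le w_{\epsilon,2^k}(x,y)\bigl(\Phi_k(x)+\Phi_k(y)\bigr)\,.
\end{align*}
The factor $\min\{1,t\}^{1/4}$ makes the kernel integrable near the diagonal,
and this is why no surgery is needed. Since $g_Q$ is not random, we may
multiply by $\lvert g_Q(x)\rvert$, integrate, and sum over $Q$. By
\eqref{e.schur},
\[
 \EE\,\BB_{\textup{off}}
 \lesssim\sum_k\lVert\Phi_k\rVert_2\lVert\Delta_{k+i}'g\rVert_2
 \le\Bigl(\EE\sum_k\lVert F_k\rVert_2^2\Bigr)^{1/2}\lesssim1\,.
\]
Proposition~\ref{p.rest} is proved, and with it Proposition~\ref{p.two}.

\section{The Change of Exponent}\label{s.weak}

It remains to prove Proposition~\ref{p.all}. No testing condition is used in
this section. We show that
\begin{equation}\label{e.weak}
 \mu\{\lvert Tf\rvert>(1+\NN)t\}\lesssim\frac{\lVert f\rVert_1}t\,,
 \qquad f\in L^2,\ t>0\,.
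\end{equation}
Then $T/(1+\NN)$ is of weak type $(1,1)$ and a contraction on $L^2$. By the
Marcinkiewicz theorem its norm on $L^p$, $1<p\le2$, is $\lesssim1$. The same
holds for $T^*$, and duality gives the exponents $p>2$.

Since $\mu$ is finite and $T$ is bounded on $L^2$, it is enough to prove
\eqref{e.weak} for continuous $f$ with compact support.

\subsection{A Calder\'on--Zygmund decomposition}
Let $\Omega$ be the union of $\{\lvert f\rvert>t/2\}$ and all balls $B$ with
$\int_B\lvert f\rvert\,d\mu>t\mu(3B)$. This set is open. By Vitali's lemma, any
finite family of balls has a disjoint subfamily whose triples cover its union.
Together with inner regularity and Chebyshev's inequality, this gives
$\mu(\Omega)\le3\lVert f\rVert_1/t$. We may therefore assume
$\Omega\ne\R^n$.

Cover the compact set $\{\lvert f\rvert\ge t\}\subset\Omega$ by finitely many
balls $B_i=B(y_i,r_i)$ with $r_i=\frac12\dist(y_i,\Omega^c)$. Then
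$2B_i\subset\Omega$, while $3B_i\not\subset\Omega$. Write
$f\one_{\{\lvert f\rvert\ge t\}}=\sum_if_i$, where the $f_i$ are restrictions
of $f$ to pairwise disjoint sets, the $i$-th of which lies in $B_i$.

Let $\beta=2C_\lambda^4$. As $\mu$ is finite, we can choose an integer
$j=j(i)\ge0$ that maximizes $\beta^{-j}\mu(9^jB_i)$. Put $G_i=9^jB_i$. Then
$\mu(G_i)>0$ and
\begin{equation}\label{e.G}
 \mu(9^sB_i)\le\beta^{s-j}\mu(G_i)\,,\qquad s=0,1,2,\ldots.
\end{equation}
In particular $\mu(9G_i)\le\beta\mu(G_i)$. Define
\[
 \varphi_i=\frac{\one_{G_i}}{\mu(G_i)}\int f_i\,d\mu\,,\qquad
 h=f\one_{\{\lvert f\rvert<t\}}+\sum_i\varphi_i\,,
\]
so that $f=h+\sum_i(f_i-\varphi_i)$. We shall prove the two estimates
\begin{align}
 \lVert h\rVert_2^2&\lesssim t\lVert f\rVert_1\,,\label{e.good}\\
 \int_{\Omega^c}\lvert T(f_i-\varphi_i)\rvert\,d\mu
 &\lesssim(1+\NN)\lVert f_i\rVert_1\,.\label{e.bad}
\end{align}
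They imply \eqref{e.weak}, because by Chebyshev's inequality its left side is
at most
\[
 \mu(\Omega)+\frac{4\lVert h\rVert_2^2}{t^2}
 +\frac2{(1+\NN)t}\sum_i\int_{\Omega^c}\lvert T(f_i-\varphi_i)\rvert\,d\mu\,.
\]

\subsection{The two estimates}

\begin{proof}[Proof of \eqref{e.good}]
Clearly $\lVert f\one_{\{\lvert f\rvert<t\}}\rVert_2^2\le t\lVert f\rVert_1$.
The ball $3G_i$ is not contained in $\Omega$, so
$\int_{3G_i}\lvert f\rvert\,d\mu\le t\mu(9G_i)\le\beta t\mu(G_i)$. If two balls
meet, the smaller lies in the triple of the larger. Hence
\begin{align*}
 \Bigl\lVert\sum_i\varphi_i\Bigr\rVert_2^2
 &\le2\sum_i\lVert\varphi_i\rVert_\infty
 \sum_{l:\,G_l\subset3G_i}\lVert\varphi_l\rVert_1\\
 &\le2\sum_i\frac{\lVert f_i\rVert_1}{\mu(G_i)}\int_{3G_i}\lvert f\rvert\,d\mu
 \le2\beta t\lVert f\rVert_1\,.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of \eqref{e.bad}]
The left side is at most
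\[
 \int_{(3G_i)^c}\lvert T(f_i-\varphi_i)\rvert\,d\mu
 +\int_{3G_i}\lvert T\varphi_i\rvert\,d\mu
 +\int_{3G_i\setminus2B_i}\lvert Tf_i\rvert\,d\mu\,.
\]
The function $f_i-\varphi_i$ has mean zero and vanishes off $G_i$. Subtracting
$K(x,y_i)$ from the kernel and using \eqref{e.horm} for the transposed kernel,
we see that the first integral is $\lesssim\lVert f_i\rVert_1$. The second is
at most
$\mu(3G_i)^{1/2}\,\NN\lVert\varphi_i\rVert_2\le\beta^{1/2}\NN\lVert f_i\rVert_1$.

For the third, fix $y\in B_i$ and $1\le s\le j+1$. If $x$ lies outside both
$2B_i$ and $9^{s-1}B_i$, then $\lvert x-y\rvert\ge\frac12\,9^{s-1}r_i$.
Therefore, by the doubling of $\lambda$,
\[
 \mu(G_i)\le\lambda(y,2\cdot9^jr_i)
 \le C_\lambda^{4(j-s)+6}\lambda(y,\lvert x-y\rvert)\,.
\]
We split $3G_i\setminus2B_i$ along the shells $9^sB_i\setminus9^{s-1}B_i$ and
use \eqref{e.size} and \eqref{e.G} to obtain
\[
 \int_{3G_i\setminus2B_i}\lvert K(x,y)\rvert\,d\mu(x)
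 \le\sum_{s=1}^{j+1}C_\lambda^{4(j-s)+6}\beta^{s-j}
 =C_\lambda^6\sum_{s=1}^{j+1}2^{s-j}\le4C_\lambda^6\,.
\]
So the third integral is also $\lesssim\lVert f_i\rVert_1$.
\end{proof}

This completes the proof of Proposition~\ref{p.all}, and of
Theorem~\ref{t.main}.

\begin{thebibliography}{99}

\bibitem{AY} P. Auscher and Q. X. Yang, \emph{BCR algorithm and the $T(b)$
theorem}, Publ. Mat. \textbf{53} (2009), 179--196.

\bibitem{BCR} G. Beylkin, R. Coifman and V. Rokhlin, \emph{Fast wavelet
transforms and numerical algorithms I}, Comm. Pure Appl. Math. \textbf{44}
(1991), 141--183.

\bibitem{BD} T. A. Bui and X. T. Duong, \emph{Hardy spaces, regularized BMO
spaces and the boundedness of Calder\'on--Zygmund operators on non-homogeneous
spaces}, arXiv:1009.1274.

\bibitem{DJ} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for
generalized Calder\'on--Zygmund operators}, Ann. of Math. (2) \textbf{120}
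(1984), 371--397.

\bibitem{F} T. Figiel, \emph{Singular integral operators: a martingale
approach}, Geometry of Banach Spaces (Strobl, 1989), London Math. Soc. Lecture
Note Ser. 158, Cambridge Univ. Press, 1990, 95--110.

\bibitem{GH} A. Grau de la Herr\'an and T. Hyt\"onen, \emph{Dyadic
representation and boundedness of nonhomogeneous Calder\'on--Zygmund operators
with mild kernel regularity}, Michigan Math. J. \textbf{67} (2018), 757--786.

\bibitem{Ha} P. Haj{\l}asz, \emph{Sobolev spaces on an arbitrary metric space},
Potential Anal. \textbf{5} (1996), 403--415.

\bibitem{H} T. Hyt\"onen, \emph{A framework for non-homogeneous analysis on
metric spaces, and the RBMO space of Tolsa}, Publ. Mat. \textbf{54} (2010),
485--504.

\bibitem{HLYY} T. Hyt\"onen, S. Liu, Da. Yang and Do. Yang, \emph{Boundedness
of Calder\'on--Zygmund operators on non-homogeneous metric measure spaces},
arXiv:1011.2937.

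\bibitem{HM} T. Hyt\"onen and H. Martikainen, \emph{Non-homogeneous $Tb$
theorem and random dyadic cubes on metric measure spaces}, arXiv:0911.4387.

\bibitem{LV} M. T. Lacey and A. V. V\"ah\"akangas, \emph{Non-homogeneous local
$T1$ theorem: dual exponents}, arXiv:1301.5858.

\bibitem{Li} K. Li, \emph{The $T1$ theorem under Dini regularity},
arXiv:2611.30870.

\bibitem{MMP} A. Merlo, M. Mourgoglou and C. Puliatti, \emph{Local $Tb$
theorems with applications to the Neumann problem and caloric measure},
arXiv:2610.40135.

\bibitem{NTV97} F. Nazarov, S. Treil and A. Volberg, \emph{Cauchy integral and
Calder\'on--Zygmund operators on nonhomogeneous spaces}, Int. Math. Res. Not.
(1997), no.~15, 703--726.

\bibitem{NTV98} F. Nazarov, S. Treil and A. Volberg, \emph{Weak type estimates
and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous
spaces}, Int. Math. Res. Not. (1998), no.~9, 463--487.

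\bibitem{NTV03} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on
non-homogeneous spaces}, Acta Math. \textbf{190} (2003), 151--239.

\bibitem{NTVV} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on
non-homogeneous spaces that proves a conjecture of Vitushkin},
arXiv:1401.2479.

\bibitem{T-LP} X. Tolsa, \emph{Littlewood--Paley theory and the $T(1)$ theorem
with non-doubling measures}, arXiv:math/0006039.

\bibitem{T-weak} X. Tolsa, \emph{A proof of the weak $(1,1)$ inequality for
singular integrals with non doubling measures based on a Calder\'on--Zygmund
decomposition}, arXiv:math/0002221.

\bibitem{V} A. Volberg, \emph{The proof of non-homogeneous $T1$ theorem via
averaging of dyadic shifts}, arXiv:1303.0367.

\end{thebibliography}
\end{document}
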